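\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}

\title[Components of Carath\'eodory balls]{Components of Carath\'eodory balls in multiply-connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $g\ge2$ and every $r>0$, we construct a planar domain of connectivity $g+1$ in which a Carath\'eodory ball of radius $r$ has at least $\max\{2,2g-3\}$ components. We also give an explicit domain of that connectivity in which a closed ball of radius $r$ has an isolated point. This strengthens, by an independent method, a theorem stated by Ng, Tang and Tsai in 2021.

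The phenomenon is not universal: in each finite connectivity there is an open family of domains all of whose balls are connected. Finally, the number of components is at most $6g^24^g$ in connectivity $g+1$, and it can be infinite in infinite connectivity.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a domain in the Riemann sphere $\hC$ and let $\D$ be the unit disk. The \emph{Carath\'eodory pseudodistance} $c_\Omega$ is given by
\[\tanh c_\Omega(a,z)=\sup\{|f(z)| : f:\Omega\to\D\text{ holomorphic},\ f(a)=0\};\]
see \cite{JP}. Write $B_{c_\Omega}(a;r)=\{z:c_\Omega(a,z)<r\}$ and $\overline B_{c_\Omega}(a;r)=\{z:c_\Omega(a,z)\le r\}$. A finitely connected domain is \emph{non-degenerate} if no boundary component is a point. All balls in such a domain are relatively compact.

Jarnicki, Pflug and Vigu\'e \cite{JPV} found domains in $\C^n$, $n\ge2$, in which a ball is disconnected and a closed ball is larger than the closure of the open ball. They asked what happens in the plane. Balls are connected in simply connected domains and, by Frerick and Schmieder \cite{FS}, in doubly connected ones. Ng, Tang and Tsai \cite[Theorem 1.1]{NTT} state that for each $g\ge2$ both phenomena occur, at some radii, in some domain of connectivity $g+1$. More recently, Thiruvengadam and Janardhanan \cite{TJ} showed that each relatively compact component of a ball is finitely connected.

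These results leave open which radii occur, how many components a ball can have, and whether every domain of connectivity at least three has a disconnected ball. We first prove the following.

\begin{theorem}\label{thm:many}
Let $r>0$ and $g\ge2$.
\begin{enumerate}
\item[i)] There is a non-degenerate domain of connectivity $g+1$ in which some ball of radius $r$ has at least $\max\{2,2g-3\}$ components.
\item[ii)] In the $(g+1)$-connected domain $\Omega=\{z\in\hC:|z^{g+1}-1|>\tanh r\}$, the origin is an isolated point of $\overline B_{c_\Omega}(\infty;r)$, and $\overline{B_{c_\Omega}(\infty;r)}\subsetneq\overline B_{c_\Omega}(\infty;r)$.
\item[iii)] There is an infinitely connected domain in which some ball of radius $r$ has infinitely many components.
\end{enumerate}
\end{theorem}

A M\"obius transformation makes each of these domains bounded. In ii), the balls of radius slightly larger than $r$ are disconnected, so ii) alone contains \cite[Theorem 1.1]{NTT}. We do not use the proof in \cite{NTT}. In the version of May 2021, that proof rests on a sufficient condition which is never satisfied (Remark \ref{rem:NTT}).

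The Carath\'eodory distance of a product is the maximum of the distances in the factors \cite{JPprod}. Taking $M=\Omega^n$ therefore gives the next statement.

\begin{corollary}
For all $r>0$, $g\ge2$ and $n\ge2$, there is a product $M\subset\C^n$ of bounded $(g+1)$-connected domains in which a relatively compact ball of radius $r$ has at least $\max\{2,2g-3\}^n$ components.
\end{corollary}

One might expect that every domain of connectivity at least three, or at least a generic one, has a disconnected ball. This is false.

\begin{theorem}\label{thm:conn}
For any distinct $\alpha_1,\dots,\alpha_g\in\D$ there is $\varepsilon>0$ with the following property. If $K_j\subset\{|z-\alpha_j|<\varepsilon\}$ are closed disks of positive radii and $\Omega=\D\setminus\bigcup_jK_j$, then for all $a\in\Omega$ and $r>0$ the ball $B_{c_\Omega}(a;r)$ is connected and its closure is $\overline B_{c_\Omega}(a;r)$.
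\end{theorem}

The connectivity alone does bound the number of components.

\begin{theorem}\label{thm:upper}
Let $\Omega$ be non-degenerate of connectivity $g+1\ge2$, and let $a\in\Omega$. Every ball $B_{c_\Omega}(a;r)$ has at most $6g^24^g$ components, and its closure is $\overline B_{c_\Omega}(a;r)$ for all but at most $6g^24^g$ values of $r$.
\end{theorem}

We do not determine the true growth of the maximal number of components. By Lemma \ref{lem:holes}, small holes act on $c_\Omega$ as positive point charges act on a Coulomb potential. The question is thus closely related to Maxwell's problem on the number of electrostatic equilibria, for which the known upper bounds are also exponential; see \cite{BKLNZ}.

Our starting point is the duality for bounded analytic functions developed by Ahlfors \cite{Ah} and Garabedian \cite{Ga}. The degree of the extremal map was found by Grunsky \cite{Gr}, and Fay \cite[Chapter VI]{Fay} treats these extremal problems by theta functions. Proposition \ref{prop:dual} is a version of this classical theory, from which we derive formulas for the Hessian of $c_\Omega(a,\cdot)$. We then split one local minimum into many by placing small holes near the nodes of a Gauss quadrature. Small charges were used to split a symmetric equilibrium in $\mathbb R^3$ by Arathoon, Ball and Kvalheim \cite{ABK}.

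Section \ref{s:dual} contains the duality and the Hessian formulas, and Section \ref{s:holes} treats small holes. Theorems \ref{thm:many}, \ref{thm:conn} and \ref{thm:upper} are proved in Sections \ref{s:many}, \ref{s:conn} and \ref{s:upper}.

\section{The extremal differential}\label{s:dual}
The function $\tanh$ maps the strip $S=\{|\im w|<\pi/4\}$ conformally onto $\D$, and the Poincar\'e metric of $S$ is $|dw|/\cos(2\im w)$. Hence, for any domain,
\begin{equation}\label{eq:strip}
c_\Omega(a,z)=\max\{\re(w(z)-w(a)) : w:\Omega\to S\text{ holomorphic}\}.
\end{equation}
If the maximum is positive, every extremal $w$ is real at $a$ and $z$.

For the rest of this section, $\Omega$ is bounded by disjoint analytic Jordan curves $\gamma_0,\dots,\gamma_g$, where $g\ge1$. Every non-degenerate domain of connectivity $g+1$ is conformally equivalent to such a domain. Let $u_j$ be the harmonic measure of $\gamma_j$. Let $X$ be the Schottky double of $\Omega$, a compact surface of genus $g$, and let $z\mapsto z^*$ be its reflection.

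We call a differential \emph{real} if its restriction to the oriented curve $\partial\Omega$ is real. The real holomorphic differentials on $X$ form a real vector space $\mathcal A$ with basis $i\partial u_1,\dots,i\partial u_g$. For distinct $a,z\in\Omega$, let $\mathcal T(a,z)$ consist of the real meromorphic differentials on $X$ whose only poles in $\overline\Omega$ are simple ones, with residue $1$ at $z$ and $-1$ at $a$. This set is a translate of $\mathcal A$. Its element with zero periods along the $\gamma_j$ depends real-analytically on $(a,z)$.

\begin{proposition}\label{prop:dual}
We have
\[c_\Omega(a,z)=\frac18\min_{\theta\in\mathcal T(a,z)}\int_{\partial\Omega}|\theta|.\]
The minimizer $\theta$ is unique. It has two simple zeros on each $\gamma_j$ and no other zeros in $X$. There is a holomorphic $w:\Omega\to S$ with $w(z)=0$, $w(a)=-c_\Omega(a,z)$ and boundary values $\im w=\frac\pi4\sgn\theta$. The map $W=\tanh w$ is proper onto $\D$ and has degree one on each $\gamma_j$, and the zero set of $\theta$ is $Z=W^{-1}\{1,-1\}$. Finally, $c_\Omega$, $\theta$ and $W$ depend real-analytically on $(a,z)$ for $a\ne z$.
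\end{proposition}

\begin{proof}
A holomorphic function $w$ with bounded imaginary part belongs to $H^2(\Omega)$. The residue theorem therefore gives
\begin{equation}\label{eq:res}
2\pi\re(w(z)-w(a))=\int_{\partial\Omega}(\im w)\,\theta\qquad(\theta\in\mathcal T(a,z)).
\end{equation}
So $c_\Omega(a,z)\le\frac18\int|\theta|$.

Let $\theta$ be a minimizer. It has finitely many zeros, so differentiating gives $\int(\sgn\theta)\phi=0$ for all $\phi\in\mathcal A$. By Green's formula, the bounded harmonic function with boundary values $\frac\pi4\sgn\theta$ then has a single-valued conjugate. Write it as $\im w$. By \eqref{eq:res}, $\re(w(z)-w(a))=\frac18\int|\theta|>0$. Thus $w$ is non-constant, maps into $S$, and is extremal in \eqref{eq:strip}. Adding a real constant makes $w(z)=0$.

If $\theta$ did not change sign on some $\gamma_j$, then $\im w$ would have non-zero flux through $\gamma_j$ by Hopf's lemma. So $\theta$ changes sign at least twice on each $\gamma_j$. Since $\theta$ has four poles on $X$, these sign changes account for all its $2g+2$ zeros.

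At a zero $x$, reflection shows that $w\mp\frac12\log(\zeta-x)$ is holomorphic, with opposite signs at the two zeros on $\gamma_j$. Hence $F=e^{2w}$ is imaginary on $\partial\Omega$ and extends meromorphically to $X$. It has one simple zero and one simple pole on each $\gamma_j$, and no others. The assertions about $W=(F-1)/(F+1)$ follow.

Now perturb $\theta$ by a small real differential $\eta$, holomorphic on a fixed neighbourhood of $\partial\Omega$. The zeros stay simple and move analytically. So $\int|\theta+\eta|$ is real-analytic in any analytic parameters, and integrating between the old and new zeros gives
\begin{equation}\label{eq:second}
\int_{\partial\Omega}|\theta+\eta|=\int_{\partial\Omega}(\sgn\theta)(\theta+\eta)+\sum_{x\in Z}\frac{\eta(x)^2}{|\theta'(x)|}+O(\|\eta\|_\infty^3).
\end{equation}
In the sum, differentials are identified with their coefficients in any real parameter on $\partial\Omega$. The sum is positive definite on $\mathcal A$, because a non-zero holomorphic differential has only $2g-2$ zeros. Convexity gives uniqueness, and the implicit function theorem gives the analytic dependence of $\theta$ and $c_\Omega$. That of $F$ follows, since $F$ is determined by its divisor and by $F(z)=1$.
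\end{proof}

We keep the notation $\theta,w,W,F,Z$ and record two consequences. First, $-\log|W|$ is the sum of the Green functions with poles at the zeros of $W$. Computing its flux through $\gamma_j$ gives the well-known relation (see \cite{WY})
\begin{equation}\label{eq:zeros}
\sum_{W(p)=0}u_j(p)=1\qquad(j=0,\dots,g),
\end{equation}
where the $g+1$ zeros are counted with multiplicity. Second, the differential
\begin{equation}\label{eq:omega}
\omega=\theta/(1-W^2)
\end{equation}
has no zeros on $\overline\Omega$. Its only poles there are simple ones at $a$ and $z$, its residue at $z$ is $1$, and $iW\omega$ is real.

For finite $z$ and $h\in\C$, let $\mathcal D(h)$ be the set of real differentials that are holomorphic on $\overline\Omega\setminus\{z\}$ and have principal part $h(\zeta-z)^{-2}d\zeta$ at $z$. Define the non-negative quadratic form
\[Q(h)=\frac18\min_{\eta\in\mathcal D(h)}\sum_{x\in Z}\frac{\eta(x)^2}{|\theta'(x)|}.\]

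\begin{proposition}\label{prop:hess}
Let $c=c_\Omega(a,\cdot)$ and $z\ne a,\infty$.
\begin{enumerate}
\item[i)] $c(z+h)=c(z)+\re w(z+h)+Q(h)+O(|h|^3)$, and $\Delta c(z)>0$.
\item[ii)] The point $z$ is critical for $c$ if and only if $w'(z)=0$. In that case $c_{zz}(z)=\frac38w''(z)$.
\item[iii)] If $z$ is a local minimum of $c$, then $Q(h)\ge\frac14|w''(z)||h|^2$ for all $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Near $\partial\Omega$, the elements of $\mathcal T(a,z+h)$ within $O(|h|)$ of $\theta$ have the form $\theta+\eta+O(|h|^2)$, with $\eta\in\mathcal D(h)$ arbitrary of size $O(|h|)$. The minimizer for $(a,z+h)$ is one of them. The expansion now follows from \eqref{eq:second} and \eqref{eq:res}.

If $Q\equiv0$, there are $\eta_1\in\mathcal D(1)$ and $\eta_2\in\mathcal D(i)$ vanishing on $Z$. The only pole of $\eta_1-i\eta_2$ on $X$ is a double pole at $z$. So this differential has $2g$ zeros, whereas $|Z|=2g+2$. Thus $Q\not\equiv0$ and $\Delta c(z)=\Delta Q>0$.

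ii) By i), $c_z(z)=\frac12w'(z)$ for every $z$, where $w$ itself depends on $z$. Let a dot denote the Wirtinger derivative in the parameter $z$, at a fixed point $\zeta\in X$. Then
\[c_{zz}(z)=\tfrac12w''(z)+\tfrac12\dot w'(z).\]
Let $Z_+$ and $Z_-$ be the zero and pole divisors of $F$. We have
\begin{equation}\label{eq:div}
\operatorname{div}(F^{\pm1}\theta)=2Z_\pm-a-a^*-z-z^*.
\end{equation}
Consider the logarithmic derivatives $v_\pm=\dot\theta/\theta\pm2\dot w$ of these two differentials. As $z^*$ depends antiholomorphically on $z$, the function $v_\pm$ has at most simple poles, located at $Z_\pm$ and $z$. Its principal part at $z$ is $1/(\zeta-z)$. Since $F(z)=1$, the function $Fv_+-v_-$ has at most simple poles at $Z_-$ and no other poles.

No non-zero holomorphic differential vanishes on $Z_-$. Otherwise, by reflection, a real one would. It would have an even number of zeros on each $\gamma_j$, hence at least $2g+2$ in all. By Riemann--Roch, it follows that $Fv_+-v_-=\alpha+\beta F$ for some constants $\alpha,\beta$. Therefore
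\[4\dot w=v_+-v_-=(1-F)v_++\alpha+\beta F.\]
If $w'(z)=0$, then $F=1+w''(z)(\zeta-z)^2+\cdots$. So $4\dot w'(z)=-w''(z)$, which proves ii).

iii) At a local minimum, $c_{z\bar z}\ge|c_{zz}|=\frac38|w''(z)|$. By i) and ii), $Q(h)=c_{z\bar z}|h|^2-\frac18\re(w''(z)h^2)$, and the inequality follows.
\end{proof}

\section{Small holes and point charges}\label{s:holes}

\begin{lemma}\label{lem:holes}
Fix distinct $x_1,\dots,x_k\in\C$, weights $q_j>0$ and a compact set $E\subset\C\setminus\{x_1,\dots,x_k\}$. Let $D\subset\hC$ be a domain containing $\{|\zeta|\le d\}$, and let $a\in D$ with $|a|\ge d$. Let $\Omega$ be $D$ minus the closed disks with centres $sx_j$ and radii $s^3q_j$. Then, as $s\to0^+$,
\[c_\Omega(a,sy)=c_D(a,sy)+s^2\sum_{j=1}^k\frac{q_j}{|y-x_j|}+O(s^3)\qquad(y\in E).\]
The estimate depends on $D$ and $a$ only through $d$ and an upper bound for $c_D(a,0)$.
\end{lemma}

\begin{proof}
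Put $z=sy$, $\beta_j=sx_j$ and $\varepsilon_j=s^3q_j$. Let $w_0:D\to S$ be extremal for $(a,z)$ with $w_0(z)=0$. By Schwarz's lemma, $w_0=O(s)$ on the small circles. For $j\ge1$ let $w_j=\tanh^{-1}(\lambda_j\varepsilon_j/(\zeta-\beta_j))$, where $|\lambda_j|=1$ and $w_j(z)>0$. This function maps $\Omega$ into $S$. It is $O(s^2)$ on the other small circles and $O(s^3)$ for $|\zeta|\ge d$. By the maximum principle,
\[(1-Cs^3)\Big(w_0+(1-Cs)\sum_{j\ge1}w_j\Big)\]
maps $\Omega$ into $S$ for a suitable constant $C$. This gives the lower bound.

Conversely, let $w:\Omega\to S$. Write $w=\sum_lb_l(\zeta-\beta_j)^l$ on an annulus $\varepsilon_j<|\zeta-\beta_j|\le\kappa s$, with $\kappa>0$ fixed. The Fourier coefficients of $\im w$ give
\[|b_lR^l-\overline{b_{-l}}R^{-l}|\le1\qquad(l\ge1,\ \varepsilon_j<R\le\kappa s).\]
Using both extreme values of $R$, we get $|b_{-l}|\varepsilon_j^{-l}\le(1-\varepsilon_j/(\kappa s))^{-1}$. So the principal part $w_j$ of this series satisfies
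\[|w_j(\zeta)|\le(1+O(s^2))\frac{\varepsilon_j}{|\zeta-\beta_j|-\varepsilon_j}.\]
The function $w_0=w-\sum_{j\ge1}w_j$ is holomorphic on $D$. It satisfies $|\im w_0|\le\pi/4+O(s^3)$ for $|\zeta|\ge d$, and hence on all of $D$. Thus $\re(w_0(z)-w_0(a))\le c_D(a,z)+O(s^3)$, and the upper bound follows.
\end{proof}

A \emph{well} of a continuous function $U$ at level $T$ is a relatively compact open subset $G$ of its domain such that $\inf_GU<T<\min_{\partial G}U$. A well contains a component of $\{U<T\}$. It remains a well under small uniform perturbations of $U$ on $\overline G$.

\begin{proposition}\label{prop:wells}
For each $k\ge1$ there is $\delta_k>0$ with the following property. If $0<\delta<\delta_k$, there are distinct real $x_1,\dots,x_k$ and positive $q_1,\dots,q_k,T$ such that
\[U(y)=|y|^2-\delta(y^2+\bar y^2)+\sum_{j=1}^k\frac{q_j}{|y-x_j|}\]
has $2k$ disjoint wells at level $T$.
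\end{proposition}

\begin{proof}
Write $\delta=\frac35\tau^2$ and $x_j=\tau\xi_j$, with $\tau>0$. For a positive measure $\mu$ of mass $2$ on $[-2,2]$, put
\[\Psi(R,u,v)=R^2\big(1-\tfrac35u^2-\tfrac35v^2\big)+\int(R-u\xi)^{-1/2}(R-v\xi)^{-1/2}\,d\mu(\xi).\]
When $\mu$ has masses $q_j$ at the points $\xi_j$, we have $U(Re^{it})=\Psi(R,\tau e^{it},\tau e^{-it})$.

The function $\Psi(R,0,0)=R^2+2/R$ has positive second derivative and takes its minimum $3$ at $R=1$. So for small complex $u,v$, the function $\Psi(\cdot,u,v)$ has a unique critical point near $1$. The critical value $M(u,v)=\sum M_{lm}u^lv^m$ is holomorphic and symmetric, with real coefficients. For small $\tau$,
\[m(t):=\min_{1/2\le R\le2}U(Re^{it})=M(\tau e^{it},\tau e^{-it}).\]
For $l\ge0$, the $l$-th Fourier coefficient of $m$ is $\tau^lA_l(\mu,\tau)$, where
\[A_l(\mu,\tau)=\sum_{j\ge0}M_{l+j,j}\,\tau^{2j}.\]
We shall make $A_1,\dots,A_{2k-1}$ vanish.

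Let $\mu_l$ be the $l$-th moment of $\mu$, and let $\kappa_l=4^{-l}\binom{2l}{l}$. Then
\[\Psi(R,u,0)=R^2\big(1-\tfrac35u^2\big)+\sum_{l\ge0}\kappa_l\mu_lu^lR^{-l-1}.\]
Changing $\mu_l$ by $e$ changes the critical value by $\kappa_le\,u^l+O(u^{l+1})$. Hence
\begin{equation}\label{eq:tri}
M_{l0}=\kappa_l\mu_l+P_l(\mu_1,\dots,\mu_{l-1})\qquad(l\ge1)
\end{equation}
for some polynomials $P_l$.

We claim that $M(u,0)\equiv3$ for the measure $d\sigma=\frac3{16}(4-\xi^2)\,d\xi$. The generating function of the Legendre polynomials gives
\[\int(1-\xi b+b^2)^{-1/2}\,d\sigma(\xi)=2-\tfrac25b^2\qquad(|b|<1).\]
Define $Y$ near $1$ by $R=u^2Y+1/Y$, and take $b=uY$. We obtain
\[J(R):=\int(R-u\xi)^{-1/2}\,d\sigma=2Y^{1/2}-\tfrac25u^2Y^{5/2},\qquad J'(R)=-Y^{3/2}.\]
Now $\Psi(R,u,0)=R^2(1-\frac35u^2)+R^{-1/2}J(R)$. At $R=(1-u^2)^{-1/2}$ we have $Y=R$, and so
\[\Psi=R^2(1-u^2)+2=3,\qquad\partial_R\Psi=R(1-u^2)-1/R=0.\]
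This proves the claim.

Let $\mu^0$ be the $k$-point Gauss quadrature of $\sigma$ \cite[\S3.4]{Sz}. It has positive masses at $k$ distinct points of $(-2,2)$, and its moments of order at most $2k-1$ are those of $\sigma$. Its moment of order $2k$ is strictly smaller, as one sees by integrating the square of the node polynomial. By \eqref{eq:tri} and the claim,
\[A_l(\mu^0,0)=0\quad(1\le l\le2k-1),\qquad A_{2k}(\mu^0,0)=-A<0.\]

Near $\mu^0$, the moments $\mu_1,\dots,\mu_{2k-1}$ are local coordinates on the $k$-point measures of mass $2$, because the confluent Vandermonde determinant is non-zero. By \eqref{eq:tri} and the implicit function theorem, for small $\tau$ there are $k$-point measures $\mu^\tau=\mu^0+O(\tau)$ with $A_l(\mu^\tau,\tau)=0$ for $1\le l\le2k-1$. For these measures,
\[m(t)=T-2A\tau^{2k}\cos2kt+O(\tau^{2k+1}),\qquad T=A_0(\mu^\tau,\tau)\to3.\]
Also $U>4$ on $|y|=\frac12$ and on $|y|=2$ when $\tau$ is small. So the sectors
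\[\Big\{\tfrac12<|y|<2,\ \Big|\arg y-\frac{j\pi}k\Big|<\frac\pi{2k}\Big\},\qquad0\le j<2k,\]
are wells at level $T$.
\end{proof}

\section{Disconnectedness of Carath\'eodory balls}\label{s:many}

\begin{proof}[Proof of Theorem \ref{thm:many} ii)]
Let $n=g+1\ge3$ and $\rho=\tanh r$. The domain $\Omega$ is bounded by $n$ analytic curves, and $f(z)=\rho/(z^n-1)$ identifies $\D$ with the quotient of $\Omega$ by the rotation through $2\pi/n$. Averaging a function $w:\Omega\to S$ over these rotations preserves $w(0)$ and $w(\infty)$, and produces a function of $f$. Hence $c_\Omega(\infty,0)=c_\D(0,-\rho)=r$.

The function $c_\Omega(\infty,\cdot)$ is real-analytic near $0$ and invariant under a rotation of order at least $3$. Therefore
\[c_\Omega(\infty,z)=r+\kappa|z|^2+O(|z|^3).\]
By Proposition \ref{prop:hess} i), $\kappa>0$.
\end{proof}

Now let $D_\rho=\{z\in\hC:|z^3-1|>\rho\}$ and $\rho_0=\tanh r$. The doubles of these domains form the algebraic family $y^3=t(t-1)/(t-1+\rho^2)$, where $t=z^3$. So the analytic dependence in Proposition \ref{prop:dual} holds jointly in $\rho$.

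For $(\rho,a)$ near $(\rho_0,\infty)$, the implicit function theorem gives a non-degenerate local minimum $z(\rho,a)$ of $c_{D_\rho}(a,\cdot)$ near $0$. In a suitable complex affine coordinate $\zeta$ centred at this minimum,
\begin{equation}\label{eq:normal}
c_{D_\rho}(a,\zeta)=r(\rho,a)+|\zeta|^2-\delta(\rho,a)(\zeta^2+\bar\zeta^2)+O(|\zeta|^3),
\end{equation}
uniformly in $(\rho,a)$. Here $r(\rho,a)$ and $\delta(\rho,a)=|c_{zz}|/(2c_{z\bar z})$ are continuous, $r(\rho,\infty)=\tanh^{-1}\rho$, and $\delta(\rho,\infty)=0$.

\begin{lemma}\label{lem:aniso}
If $(\rho,a)$ is near $(\rho_0,\infty)$ and $a\ne\infty$, then $\delta(\rho,a)>0$.
\end{lemma}

\begin{proof}
The values of the elements of $\mathcal A$ at $0$ form a real subspace of the cotangent line. This subspace is non-zero, since the holomorphic differentials on $X$ have no common zero. It is invariant under rotation through $2\pi/3$, so it is the whole line. The same holds at $\infty$. In particular, $(u_1,u_2)$ is injective on a neighbourhood of $0$, which can be taken independent of $\rho$ near $\rho_0$.

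Suppose that $\delta(\rho,a)=0$, and put $z=z(\rho,a)$. By Proposition \ref{prop:hess} ii), the map $W$ of the pair $(a,z)$ has a triple zero at $z$. By \eqref{eq:zeros}, $u_j(z)=\frac13=u_j(0)$ for all $j$, so $z=0$.

Let $W_0,\omega_0$ belong to the pair $(\infty,0)$. Then $W_0$ also has a triple zero at $0$. So $f=W_0\omega_0/(W\omega)$ is real on $\partial D_\rho$, and its only pole in $\overline{D_\rho}$ is a simple pole at $\infty$. Thus $2\pi i\operatorname{Res}_\infty(f\phi)=\int_{\partial D_\rho}f\phi$ is real for every $\phi\in\mathcal A$. This is impossible, since $\phi$ can take any value at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many} i)]
Suppose first that $g=2$. By \eqref{eq:normal}, a small disk about $0$ is a well of $c_{D_\rho}(\infty,\cdot)$ at level $r$ when $\rho$ is slightly less than $\rho_0$. This gives two components.

Now let $g\ge3$ and $k=g-2$. By Lemma \ref{lem:aniso} and continuity, we can choose $\rho_1<\rho_0<\rho_2$, and then a finite $a$ near $\infty$, such that
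\[r(\rho_1,a)<r<r(\rho_2,a),\qquad0<\delta(\rho,a)<\delta_k\quad(\rho_1\le\rho\le\rho_2).\]
Let $\rho_*$ be the least $\rho\in[\rho_1,\rho_2]$ with $r(\rho,a)=r$. Apply Proposition \ref{prop:wells} with $\delta=\delta(\rho_*,a)$ to obtain $x_j,q_j,T$ and $U$.

For $\rho_1\le\rho<\rho_*$, define $s>0$ by $r(\rho,a)+s^2T=r$. Then $s\to0$ as $\rho\uparrow\rho_*$. In the coordinate $\zeta$, remove from $D_\rho$ the closed disks with centres $sx_j$ and radii $s^3q_j$. For small $s$ the resulting domain $\Omega$ has connectivity $3+k=g+1$. By \eqref{eq:normal} and Lemma \ref{lem:holes},
\[s^{-2}\big(c_\Omega(a,sy)-r\big)\longrightarrow U(y)-T\qquad(\rho\uparrow\rho_*),\]
locally uniformly off the points $x_j$. So for $\rho$ close to $\rho_*$, the function $c_\Omega(a,\cdot)$ has $2k$ disjoint wells at level $r$, none of which contains $a$. Hence $B_{c_\Omega}(a;r)$ has at least $2k+1=2g-3$ components.
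\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many} iii)]
As in the case $g=2$, fix $\rho<\tanh r$ and a disk $G$ about $0$ that is a well of $c_{D_\rho}(\infty,\cdot)$ at level $r$. Let $K=\hC\setminus D_\rho$, which lies in $\{|z|<2\}$. For small $\kappa>0$, put
\[s_n=\kappa4^{-n},\qquad K_n=2^{-n}+s_nK,\qquad\Omega=\hC\setminus\Big(\{0\}\cup\bigcup_{n\ge1}K_n\Big).\]
Since $\Omega\subset\hC\setminus K_n$, we have $c_\Omega(\infty,\cdot)>r$ on the boundary of $G_n=2^{-n}+s_nG$.

Let $f:\Omega\to\D$ be holomorphic with $f(\infty)=0$. By Cauchy's formula, $f=\sum f_n$, where $f_n$ is holomorphic off $K_n$ and
\[|f_n(\zeta)|\le\frac{2s_n}{|\zeta-2^{-n}|-2s_n}\qquad(|\zeta-2^{-n}|>2s_n).\]
Hence $|f-f_n|\le C\kappa$ for $|\zeta-2^{-n}|\le2s_n$, with an absolute constant $C$. By the maximum principle, $|f_n|\le1+C\kappa$ off $K_n$. Therefore $|f(2^{-n})|\le(1+C\kappa)\rho+C\kappa$, which is less than $\tanh r$ for small $\kappa$. So every $G_n$ is a well at level $r$.
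\end{proof}

\begin{remark}\label{rem:NTT}
For a circular domain, let $\eta_j(\cdot,q)$ be the map onto a circularly slit disk that sends $q$ to $0$ and $\gamma_j$ to $\partial\D$. Put $P=\eta_0(\cdot,q)\eta_j(\cdot,q')$, where $q\to\gamma_j$ and $q'\to\gamma_0$. The two hypotheses of \cite[Theorem 4.2]{NTT} together require $\lim|P(\zeta)/P(\zeta')|<1$ for some $\zeta\in\Omega$ and $\zeta'\in\partial\Omega$.

Adding the Green functions with poles $q,q'$ to $\log|P|$ gives a linear combination of $u_0,\dots,u_g$. Its flux through $\gamma_i$ is $2\pi(\delta_{i0}+\delta_{ij}-u_i(q)-u_i(q'))$, which tends to $0$. So its oscillation tends to $0$. The Green functions also tend to $0$ at $\zeta$ and vanish at $\zeta'$. Hence the limit always equals $1$.
\end{remark}

\section{Connectedness of Carath\'eodory balls}\label{s:conn}
Consider a sequence of domains $\Omega=\D\setminus\bigcup_{j=1}^gK_j$, where the disk $K_j$ has centre $\beta_j\to\alpha_j$ and radius $\varepsilon_j\to0$. We suppress the index of the sequence, and $C$ denotes constants independent of it. Put $\gamma_0=\partial\D$, $\gamma_j=\partial K_j$, and
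\[\varepsilon_0=\max_{j\ge1}\varepsilon_j,\qquad s_0(\zeta)=\zeta,\qquad s_j(\zeta)=\frac{\varepsilon_j}{\zeta-\beta_j}\quad(j\ge1).\]
Parametrize each $\gamma_j$ by $s_j=e^{it}$. For $f=\sum f_le^{ilt}$ on $\gamma_j$, set $\|f\|_j=\sum|l||f_l|$. This seminorm dominates $|df/dt|$.

\begin{lemma}\label{lem:norm}
Suppose that $\varepsilon_0$ is small and $H$ is holomorphic on $\overline\Omega$. Let $N=\sum_i\|\im H\|_i$. Then the oscillation of $H$ on $\overline\Omega$ is at most $CN$, and
\[\|H\|_j\le\|\im H\|_j+C\varepsilon_jN\qquad(j=0,\dots,g).\]
\end{lemma}

\begin{proof}
Up to a constant, $H=\sum_iH_i$, where $H_i$ is a power series in $s_i$ without constant term. We have $|H_i|\le\|H_i\|_i=\|\im H_i\|_i$ on $\{|s_i|\le1\}$. Cauchy's estimates give $\|H_i\|_j\le C\varepsilon_j\|H_i\|_i$ for $i\ne j$. Hence
\[\|H_j\|_j\le\|\im H\|_j+C\varepsilon_j\sum_i\|H_i\|_i.\]
Summing over $j$ gives $\sum_i\|H_i\|_i\le2N$, and both assertions follow.
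\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Every component of a ball contains a local minimum of $c_\Omega(a,\cdot)$. A point of the closed ball that lies outside the closure of the open ball is also a local minimum. So it suffices to show that $a$ is the only local minimum. Suppose instead that, along a sequence as above, $c_\Omega(a,\cdot)$ has a local minimum $z\ne a$. Both $a$ and $z$ may vary with $\Omega$. We shall contradict Proposition \ref{prop:hess} iii).

\smallskip
\emph{Step 1: the map $W$.} Since $W'(z)=0$, we may list the zeros of $W$ as $z,z,p_2,\dots,p_g$. For $j\ge1$, $u_j\to0$ uniformly away from $\alpha_j$. By \eqref{eq:zeros}, after passing to a subsequence and relabelling, we have $z\to\alpha_1$, $p_l\to\alpha_l$ and $u_1(z)\to\frac12$. After applying a convergent sequence of automorphisms of $\D$, we may assume that $\beta_1=\alpha_1=0$ and $z>0$. For a fixed small $d$ we have $u_1(z)\ge\log(d/z)/\log(d/\varepsilon_1)$, so $z/\varepsilon_1\to\infty$.

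Let $p_l'$ be the reflection of $p_l$ in $\gamma_l$, and put
\[b_l(\zeta)=\frac{\zeta-p_l}{\zeta-p_l'},\qquad R(\zeta)=\frac{(\zeta-z)^2}{\zeta}\prod_{l\ge2}b_l(\zeta).\]
The quotient $W/R$ has no zeros or poles on $\overline\Omega$, and its winding number on each $\gamma_j$ is $0$. So $W=Re^H$ with $H$ holomorphic. On fixed annuli about $|s_j|=1$,
\[R=(1+o(1))\cdot\begin{cases}s_0,&j=0,\\ (z^2/\varepsilon_1)s_1,&j=1,\\ \alpha_jb_j,&j\ge2.\end{cases}\]
As a function of $s_l$, the product $s_l(p_l)b_l$ is an automorphism of $\D$ vanishing at $s_l(p_l)$. In particular $|b_l|$ is constant on $\gamma_l$.

Since $|W|=1$ on $\partial\Omega$, it follows that $\|\re H\|_j\to0$ for all $j$. Lemma \ref{lem:norm} gives $\|H\|_j\to0$ and $e^H=\lambda+o(1)$ on $\overline\Omega$, where the values on $\gamma_0$ allow us to take $|\lambda|=1$. Comparing moduli on the other circles gives $z^2/\varepsilon_1\to1$ and $|s_l(p_l)|\to|\alpha_l|<1$. Consequently
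\begin{gather}
|w''(z)|=|W''(z)|\sim2/z,\qquad W=\lambda s_j+o(1)\ \text{ on }\gamma_j\quad(j=0,1),\label{eq:W1}\\
|dW/dt|\ge1/C\ \text{ on }\gamma_j,\qquad\|\arg(W/s_j)\|_j\le C\quad(0\le j\le g).\label{eq:W2}
\end{gather}
We also have
\begin{equation}\label{eq:sep}
|a-z|\ge z/C.
\end{equation}
Indeed, if $|a-z|\le z/2$, then $\frac12|a-z|\le\tanh c_\Omega(a,z)=|W(a)|\le C|a-z|^2/z$.

\smallskip
\emph{Step 2: the differential $\theta$.} Write the differential \eqref{eq:omega} as
\[\omega=\frac{(z-a)E(\zeta)\,d\zeta}{(\zeta-a)(\zeta-z)\prod_{i=0}^g\big(1-\overline{s_i(a)}s_i(\zeta)\big)}.\]
The function $E$ is holomorphic and zero-free on $\overline\Omega$. Since $s_i(z)\to0$ for all $i$, we have $E(z)\to1$.

On $\gamma_j$, the product $(\zeta-a)(1-\overline{s_j(a)}s_j)$ is a positive multiple of $\zeta$ if $j=0$, and of $\beta_j-a$ if $j\ge1$. Since $iW\omega$ is real and zero-free there, on $\gamma_j$ we get
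\[\arg E=\text{const}-\arg(W/s_j)+\arg\big(1-s_j(z)\overline{s_j}\big)+\sum_{i\ne j}\arg\big(1-\overline{s_i(a)}s_i\big).\]
Each term is single-valued and has bounded seminorm $\|\cdot\|_j$, uniformly in $a$. So $\log E$ is single-valued, and it is bounded by Lemma \ref{lem:norm}. Thus
\[\Big|\frac\omega{d\zeta}\Big|\ge\frac{|z-a|}{C|\zeta-a||\zeta-z|}.\]

At $x\in Z$ we have $|\theta'(x)|=2|dW/dt|\,|\omega/dt|$. On $\gamma_1$ we have $|d\zeta/dt|=\varepsilon_1\sim z^2$ and $|\zeta-z|\le2z$, and also $|\zeta-a|\le C|z-a|$ by \eqref{eq:sep}. Together with \eqref{eq:W2} and \eqref{eq:sep}, this gives
\begin{equation}\label{eq:theta}
|\theta'(x)|\ge z/C\quad(x\in\gamma_0\cup\gamma_1),\qquad|\theta'(x)|\ge z\varepsilon_l/C\quad(x\in\gamma_l,\ l\ge2).
\end{equation}

\smallskip
\emph{Step 3: a test differential.} Let $\Phi$ be a horizontal slit map of $\Omega$ with principal part $-\bar\lambda/(\zeta-z)$. Then $\im\Phi$ is constant on each $\gamma_j$, so $\eta=d\Phi$ belongs to $\mathcal D(\bar\lambda)$. We compare $\Phi$ with
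\[\Phi_0=-\frac{\bar\lambda}{\zeta-z}-\lambda s_0+\lambda s_1.\]
Expanding, and using $\varepsilon_1\sim z^2$, we find
\[\|\Phi_0+2\re(\lambda s_0)\|_0\to0,\qquad\|\Phi_0-2\re(\lambda s_1)\|_1\to0,\qquad\|\Phi_0\|_l\le C\varepsilon_l\quad(l\ge2).\]
By Lemma \ref{lem:norm} applied to $\Phi-\Phi_0$, the same three estimates hold for $\Phi$.

If $x\in Z\cap\gamma_j$ with $j\in\{0,1\}$, then $\lambda s_j(x)=\pm1+o(1)$ by \eqref{eq:W1}. The derivative of $\re(\lambda e^{it})$ vanishes where $\lambda e^{it}=\pm1$, so $\eta(x)\to0$. On $\gamma_l$ with $l\ge2$ we have $|\eta(x)|\le C\varepsilon_l$. By \eqref{eq:theta},
\[Q(\bar\lambda)\le\frac18\sum_{x\in Z}\frac{\eta(x)^2}{|\theta'(x)|}=o(1/z).\]
But Proposition \ref{prop:hess} iii) and \eqref{eq:W1} give $Q(\bar\lambda)\ge(\frac12+o(1))/z$, a contradiction.
\end{proof}

\section{Proving Theorem \ref{thm:upper}}\label{s:upper}
We may assume that $\Omega$ is bounded and has analytic boundary. Fix $a\in\Omega$, and let $\Sigma$ be the critical set of $c=c_\Omega(a,\cdot)$ in $\Omega\setminus\{a\}$.

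\begin{lemma}\label{lem:curves}
The set $\Sigma$ is a disjoint union of finitely many points and at most $g$ Jordan curves. Each isolated point of $\Sigma$ is also an isolated critical point of the complexification of $c$.
\end{lemma}

\begin{proof}
If $z\in\Sigma$, then $W$ has a multiple zero at $z$, so $u_j(z)\le\frac12$ for all $j$ by \eqref{eq:zeros}. For $z$ near $a$, Schwarz's lemma would give $|a-z|/C\le|W(a)|\le C|a-z|^2$, which is impossible. Hence $\Sigma$ is compact.

Since $\Delta c>0$, the Hessian of $c$ has a positive eigenvalue at each point of $\Sigma$. By the splitting lemma, in local real-analytic coordinates $c$ is a constant plus either $y^2\pm x^m$, with $m\ge2$, or $y^2$. In the first case the critical point is isolated, also over $\C$. The points of the second kind form finitely many disjoint Jordan curves of local minima.

Suppose that a component $G$ of the complement of these curves in $\hC$ contains no $\gamma_j$. Then $\overline G\subset\Omega$. Since $\Delta c>0$ off $a$, the maximum of $c$ on $\overline G$ is attained on $\partial G$, hence at a local minimum. Then $c$ is constant on an open subset of $G$, which is impossible. So there are at most $g+1$ such components, and at most $g$ curves.
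\end{proof}

\begin{lemma}\label{lem:count}
The set $\Sigma$ has at most $4^{g-2}(82g^2-18g)$ isolated points.
\end{lemma}

\begin{proof}
Let $K_X$ be the canonical class, and let $\Theta\subset\Pic^{g-1}(X)$ be the theta divisor, which consists of the effective classes. The surface
\[Y=\{(p,q,L)\in X\times X\times\Pic^{g+1}(X):2L=K_X+a+a^*+p+q\}\]
is an unramified cover of $X\times X$ of degree $4^g$. Define $\pi_1,\pi_2:Y\to\Pic^{g-1}(X)$ by $\pi_1=L-2p$ and $\pi_2=L-2q$. Put $\Gamma=\pi_1^{-1}\Theta\cap\pi_2^{-1}\Theta$.

By \eqref{eq:div}, each $z\in\Omega\setminus\{a\}$ gives a point $(z,z^*,[Z_+])$ of $Y$. Near this point, $(p,q)$ are coordinates on $Y$ that complexify $(z,\bar z)$. The real-analytic family $F$ extends to a holomorphic family of functions of degree $g+1$ whose fibres have class $L$. We saw in the proof of Proposition \ref{prop:hess} that $h^0(L)=2$ at the given point. This persists nearby, by semicontinuity and Riemann--Roch.

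So locally $\Gamma$ is defined by $F'(p)=F'(q)=0$. These equations complexify $c_z=c_{\bar z}=0$, because $F'(z)=4c_z$ and $F(\zeta^*)=-\overline{F(\zeta)}$. By Lemma \ref{lem:curves}, the isolated points of $\Sigma$ give distinct isolated points of $\Gamma$.

Translate the two copies of $\Theta$ by small generic amounts. Then $\Gamma$ becomes finite, and it retains a point near each of its original isolated points. Hence there are at most $\pi_1^*\Theta\cdot\pi_2^*\Theta$ isolated points.

To compute this number, let $f_1,f_2$ be the fibre classes of $X\times X$, let $\Delta_X$ be the diagonal, and put $e=f_1+f_2-\Delta_X$. Then $f_1f_2=1$, $f_i^2=ef_i=0$ and $e^2=-2g$. The pull-back of $\Theta$ under $(p,q)\mapsto mp+nq+\text{const}$ has class
\[m^2g\,f_1+n^2g\,f_2+mn\,e.\]
Indeed, this class is a quadratic form in $(m,n)$, and by Riemann's theorem its values at $(1,0)$, $(0,1)$ and $(1,-1)$ are $gf_1$, $gf_2$ and $(g-1)(f_1+f_2)+\Delta_X$.

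Up to constants, $2\pi_1=q-3p$ and $2\pi_2=p-3q$. Doubling pulls the class of $\Theta$ back to $4\Theta$. Therefore
\[\pi_1^*\Theta\cdot\pi_2^*\Theta=\frac{4^g}{16}(9gf_1+gf_2-3e)(gf_1+9gf_2-3e)=4^{g-2}(82g^2-18g).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Lemmas \ref{lem:curves} and \ref{lem:count}, the set $\Sigma\cup\{a\}$ has at most
\[1+g+4^{g-2}(82g^2-18g)\le6g^24^g\]
components, and $c$ is constant on each of them. Every component of a ball contains a local minimum of $c$, and hence a whole component of $\Sigma\cup\{a\}$. This proves the first assertion. If $\overline{B_{c_\Omega}(a;r)}\ne\overline B_{c_\Omega}(a;r)$, then $r$ is the value of $c$ at a local minimum. So $r\in c(\Sigma)$, which proves the second.
\end{proof}

\end{document}
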